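\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\o}{\mathfrak{o}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The subring zeta functions of $\mathbb{Z}^5$ and $\mathbb{Z}^6$}
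\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak{o}$ be a compact discrete valuation ring. We compute the series counting orders by index in every unramified quintic algebra over the fraction field of $\mathfrak{o}$. This gives an explicit formula for the subring zeta function of $\mathbb{Z}^5$, and for the Euler factor of the order zeta function of any quintic field at any unramified prime. Such formulas were previously known up to degree four.

It follows that the number of unital subrings of $\mathbb{Z}^5$ of index $p^e$ is a polynomial in $p$ for every $e$. We prove the same for $\mathbb{Z}^6$ and odd $p$, and we show that the order zeta function of every number field of degree at most six is finitely uniform. The proofs replace orders by real-valued submultiplicative norms and follow the number of such norms along lines in the space of their values.
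\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $f_n(j)$ for the number of subrings of index $j$ in the product ring $\Z^n$ that contain its identity. These numbers are encoded by the \emph{subring zeta function}
\[
\zeta^{\scriptscriptstyle 1,<}_{\Z^n}(s)=\sum_{j\ge1}f_n(j)j^{-s}
=\prod_p\zeta^{\scriptscriptstyle 1,<}_{\Z_p^n}(s).
\]
Replacing $\Z^n$ by the ring of integers of a number field of degree $n$ gives the \emph{order zeta function} of that field. Its Euler factor at a completely split prime is again $\zeta^{\scriptscriptstyle 1,<}_{\Z_p^n}(s)$. Grunewald, Segal, and Smith \cite{GSS} proved that Euler factors of this kind are rational in $p^{-s}$. The basic problems are to compute them and to understand how they vary with $p$.

\subsection{Earlier work on the subring zeta function of $\Z^n$}

\subsubsection{\textbf{Explicit formulas}}
The quadratic case is elementary. The cubic case was settled by Datskovsky and Wright \cite{DW}. For quartic fields, almost all Euler factors were found by Nakagawa \cite{Nakagawa}, and Liu \cite{Liu} later gave a combinatorial derivation for $\Z^4$. In degree five, Kaplan, Marcinek, and Takloo-Bighash \cite{KMT} determined the growth of the number of orders by estimating the Euler factors, without computing them.

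Recently, Blas Pereda and Sulca \cite{BPS} refined the formula for $\Z^4$ so as to record cotypes, working over an arbitrary compact discrete valuation ring. They point out that no formula for the subring zeta function is available once $n\ge5$.

\subsubsection{\textbf{Uniformity}}

\begin{question}[{\cite[Section 7]{Liu}, \cite[Question 3.7]{Voll15}}]\label{q}
Given $n$, is there a rational function $W_n\in\Q(X,Y)$ with $\zeta^{\scriptscriptstyle 1,<}_{\Z_p^n}(s)=W_n(p,p^{-s})$ for all primes $p$?
\end{question}

A positive answer implies that $f_n(p^e)$ is a polynomial in $p$ for every $e$. Polynomiality holds for $n\le4$, and for all $n$ when $e\le9$ \cite{Liu,AKKM,MR,BPS}. On the other hand, Ray \cite[Theorem 1.2]{Ray} has shown that $f_{10}(p^{17})$ does not agree with any polynomial for all large $p$. So the answer is negative for $n=10$, even if finitely many primes are discarded. These results leave open the ranks $5\le n\le9$.

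\subsection{Results}

Let $\o$ be a compact discrete valuation ring, of any characteristic, whose residue field has $q$ elements. Put
\[
t=q^{-s},\qquad u=q-1,\qquad [j]=1+q+\cdots+q^{j-1}.
\]
Our formula in rank five is built from the following rational functions, which come from ranks two, three and four:
\begin{gather*}
a=\frac{t}{1-t},\qquad
b_1=\frac{t^3(q-2+3ua)}{1-qt^3},\qquad
b_2=\frac{t^2(1+3a+b_1)}{1-t^2},\\
\gamma_4=\frac{(q-2)(q-3+6ua)+3u^2a^2+4qub_1}{1-q^3t^6},\qquad c_1=qt^6\gamma_4,\\
c_2=\frac{t^4\bigl([3]-6+6([3]-4)a+3([3]-3)a^2+4([3]-2)b_1+4(q^2-1)b_2+q[2]c_1+t\gamma_4\bigr)}{1-q^2t^4},\\
c_3=\frac{t^3(1+6a+3a^2+4b_1+4b_2+c_1+c_2)}{1-t^3},\qquad
g=\frac{t^4(q-2+6ua+3ua^2+4qb_1+qc_1)}{1-q^2t^4},\\
h=\frac{t^4\bigl(4(q-2)+6(3q-4)a+6ua^2+4(2q-1)b_1+4(q^2-1)b_2+qc_1+t\gamma_4\bigr)}{1-q^2t^4}.
\end{gather*}
Let $X_4$ be the sum of the entries in the first column of the table below. Let $X_1,X_2,X_3,Y_1,Y_2$ be the linear combinations of those entries with the coefficients shown.
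\[
\resizebox{\linewidth}{!}{$
\begin{array}{c|c|c|c|c|c}
 &X_1&X_2&X_3&Y_1&Y_2\\ \hline
1&(q-2)(q-3)(q-4)&q^4+q^3-8q^2-9q+26&[4]-10&5(q-2)(q-3)&(q+1)(q-2)(q-3)\\
10a&u(q-2)(q-3)&q^4+q^3-5q^2-6q+11&[4]-7&(q-2)(4q-6)&qu(q-2)\\
15a^2&u^2(q-2)&q^4+q^3-3q^2-4q+5&[4]-5&u(3q-5)&u^3\\
10b_1&qu(q-2)&q^4+q^3-2q^2-3q+2&[4]-4&u(3q-2)&qu^2\\
10b_2&0&q^4-3q^2+2&q^3+q^2-3&(q^2-1)(q-2)&0\\
10ab_1&qu^2&q^4+q^3-q^2-2q+1&[4]-3&u(2q-1)&qu^2\\
10ab_2&0&(q^2-1)^2&q^3+q^2-2&u(q^2-1)&0\\
5c_1&q^2u&q^4+q^3-q&[4]-2&q(2q-1)&qu^2\\
5c_2&0&q^4-q^2&q^3+q^2-1&0&0\\
5c_3&0&0&q^3-1&0&0
\end{array}$}
\]

\begin{theorem}\label{thm:five}
For every $\o$, the zeta function of the finite-index unital subalgebras of $\o^5$ is
\[
\sum_{\Lambda}[\o^5:\Lambda]^{-s}=\frac{X_4+d_1+d_2+d_3}{1-t^4},
\]
where $\gamma_5=X_1/(1-q^6t^{10})$, $d_1=q^3t^{10}\gamma_5$, and
\begin{align*}
J&=\frac{1}{1-q^{10}t^{15}}\Bigl(q^7t^{15}(Y_2+5q^2u^2g+q^2ud_1)+5u(t+q^4t^8)c_1\\
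&\hspace{4.5cm}+10q^2ut^6b_1\Bigl(q-2+ua+\frac{2qut^2}{1-qt^2}\Bigr)\Bigr),\\
\Delta&=\frac{Y_1+5q^2uh+q^5t^8(1+t+t^2)\gamma_5-q^3J}{1-q^5t^7},\\
d_2&=\frac{t^6\bigl(X_2+q^2[3]d_1+(q^2t-1)\Delta+qt^2(1+q+qt)\gamma_5\bigr)}{1-q^4t^6},\\
d_3&=\frac{t^5\bigl(X_3+q[3]d_1+q^2[2]d_2+t\Delta+t^2\gamma_5\bigr)}{1-q^3t^5}.
\end{align*}
In particular, Question~\ref{q} has a positive answer for $n=5$.
\end{theorem}

Let $F$ be the fraction field of $\o$, and let $F_d$ be its unramified extension of degree $d$. An \emph{unramified algebra} of degree $n$ is one isomorphic to $K_\mu=\prod_iF_{\mu_i}$ for a partition $\mu$ of $n$. An \emph{order} in such an algebra $K$ is a finite-index unital $\o$-subalgebra of the integral closure $\mathcal O_K$ of $\o$. We put
\[
Z_K(t)=\sum_\Lambda t^{\delta(\Lambda)},\qquad \delta(\Lambda)=\operatorname{length}_\o(\mathcal O_K/\Lambda).
\]
Theorem~\ref{thm:five} is the split case of Theorem~\ref{thm:system}, which computes $Z_K$ for all seven unramified quintic algebras at once. In degree six we obtain uniformity.

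\begin{theorem}\label{thm:six}
For every partition $\mu$ of $n\le6$ there is $W_\mu\in\Q(X,Y)$ such that $Z_{K_\mu}(t)=W_\mu(q,t)$. This holds for every $\o$ if $n\le5$, and for every $\o$ with $q$ odd if $n=6$.
\end{theorem}

\begin{corollary}\label{cor}
For every $e\ge0$, the number $f_5(p^e)$ is given by one polynomial for all primes $p$, and $f_6(p^e)$ is given by one polynomial for all odd primes $p$. The order zeta function of a number field of degree at most six is finitely uniform: at an odd unramified prime with residue degrees $\mu$, its Euler factor is $W_\mu(p,p^{-s})$.
\end{corollary}

Together with Ray's theorem, this places between $7$ and $10$ the first rank at which no single rational function serves for almost all primes. We do not settle the ranks $7$, $8$, $9$ or the prime $2$ in rank six, and we do not treat ramified primes.

In Section~\ref{sec:norms}, we regard orders as the integer-valued members of a family of real-valued norms. When the values of a norm move along a line, the number of norms with a prescribed reduction changes only at a discrete set of walls. The change is a count of filtrations over the residue field. Moving through one period gives a linear equation between generating series. In Section~\ref{sec:five}, we solve these equations in degree five. In Section~\ref{sec:six}, we show that they also close up in degree six.

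Norms and their orthogonal bases go back to Goldman and Iwahori \cite{GI}. Moving along a line in a building and comparing the two sides of each wall is the idea behind the ``descent and recovery'' method of Waldspurger and DeBacker in harmonic analysis \cite{DeBacker}. Closing a recursion by homogeneity is familiar from Igusa's stationary phase formula \cite{Igusa}. We prove the form of these ideas that we need.

\subsection*{Notation}
\begin{center}
\begin{tabular}{@{}ll}
$\pi$, $v$ & A uniformizer of $\o$ and the normalized valuation of $F$.\\
$k$ & The residue field of $\o$.\\
$\o_d$, $k_d$ & The valuation ring and the residue field of $F_d$.\\
$p_1,p_2,\dots$ & Indeterminates with $\deg p_j=j$; we write $p_\mu=\prod_ip_{\mu_i}$.\\
$\nu_d(X)$ & The polynomials determined by $\sum_{d\mid j}d\,\nu_d(X)=X^j$ for all $j\ge1$.
\end{tabular}
\end{center}
Algebras are commutative, associative and unital. A \emph{graded algebra} is a finite-dimensional $k$-algebra graded by $\R/\Z$, and its isomorphisms preserve degrees. If no grading is specified, it is the trivial one. From now on $t$ is an indeterminate, and the letters defined for Theorem~\ref{thm:five}, other than $u$, are reserved only in its proof.

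\section{Expressing order zeta functions in terms of norms}\label{sec:norms}

In \S\ref{ss:norms}, we attach a generating series to each graded algebra. In \S\ref{ss:walls}, we determine how this series changes with the grading. Throughout, $K$ is an unramified algebra of degree $n$.

\subsection{Norms and their reductions}\label{ss:norms}

\begin{definition}
A \emph{norm} on $K$ is a function $w\colon K\to\R\cup\{\infty\}$ of the form
\[
w\Bigl(\sum x_ie_i\Bigr)=\min_i\bigl(v(x_i)+a_i\bigr),
\]
for some $F$-basis $(e_i)$ and real numbers $a_i$, such that $w(1)=0$ and $w(xy)\ge w(x)+w(y)$. Such a basis is called \emph{orthogonal}. We put
\[
\delta(w)=v\bigl(\det(e_i)\bigr)-\sum a_i,
\]
where the determinant is taken relative to an $\o$-basis of $\mathcal O_K$.
\end{definition}

A transition matrix between orthogonal bases satisfies $v(g_{il})\ge a_i'-a_l$. Applying this to the matrix and to its inverse shows that $\delta(w)$ is well defined.

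Let $K_{\ge a}=\{x:w(x)\ge a\}$, and define $K_{>a}$ similarly. The \emph{reduction} of $w$ is the $n$-dimensional graded algebra
\[
A(w)=\bigoplus_{a\in\R/\Z}K_{\ge a}/K_{>a},
\]
where the pieces for $a$ and $a+1$ are identified by multiplication by $\pi$. A family in $K$ is an orthogonal basis exactly when its leading terms form a basis of $A(w)$. The norms with trivially graded reduction correspond to the orders, by $\Lambda=K_{\ge0}$. For these, $A(w)=\Lambda/\pi\Lambda$ and $\delta(w)=\delta(\Lambda)$.

\begin{definition}
For a graded algebra $B$ of dimension $n$, put
\[
\br{B}(K)=\sum_w\#\Isom\bigl(B,A(w)\bigr)\,t^{\delta(w)}.
\]
\end{definition}

For any norm, $K_{\ge0}$ is an order. Once the degrees of $A(w)$ are fixed, $\delta(K_{\ge0})-\delta(w)$ is constant, and each order comes from finitely many norms. So $\br B(K)$ is a power series times a real power of $t$.

We record a function $X$ of unramified algebras of degree $n$ as the homogeneous polynomial $\sum_\mu X(K_\mu)p_\mu/\#\Aut_F(K_\mu)$. Thus $p_\mu$ is the function $\#\Isom_F(K_\mu,\cdot)$. Products are then given by
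\[
(XY)(K)=\sum_{\epsilon}X(\epsilon K)\,Y\bigl((1-\epsilon)K\bigr),
\]
where $\epsilon$ runs over the idempotents of $K$. If $X$ is defined over $\o_d$, we obtain $\psi_dX$ from it by substituting $t\mapsto t^d$ and $p_j\mapsto p_{dj}$. When $X$ is given over all base rings by one formula in $q$, this also replaces $q$ by $q^d$.

Part (b) of the next lemma extends Liu's decomposition into irreducible subrings \cite[Theorem 3.4]{Liu}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Every homogeneous element of non-zero degree in $A(w)$ is nilpotent.
\item We have $\br{B_1\times B_2}=\br{B_1}\br{B_2}$.
\item If $B$ is a graded $k_d$-algebra, then its series over $\o$ is obtained by applying $\psi_d$ to its series over $\o_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the leading term of $x$ is not nilpotent, then $w(x^j)=jw(x)$ for all $j$. The norm $w_0$ attached to $\mathcal O_K$ satisfies $w_0(x^j)=jw_0(x)$, because $K$ is unramified. Since $w-w_0$ is bounded on $K\setminus\{0\}$, we get $w(x)=w_0(x)\in\Z$.

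(b) The ideal $K_{>0}$ of the complete ring $K_{\ge0}$ is topologically nilpotent. So an idempotent of degree zero in $A(w)$ lifts uniquely to an idempotent $\epsilon\in K_{\ge0}$. Then $w(x)=\min\bigl(w(\epsilon x),w((1-\epsilon)x)\bigr)$. Conversely, any norms on the two factors combine in this way, and $\delta$ is additive.

(c) Similarly, a $k$-algebra map from $k_d$ to the degree zero part of $A(w)$ lifts uniquely to $\o_d\to K_{\ge0}$. This makes $w$ a norm over $F_d$, and its invariant $\delta$ over $F$ is $d$ times that over $F_d$. It remains to sum over the $F_d$-algebra structures on $K$. This turns $\#\Isom_{F_d}(K',K)$ into $\#\Isom_F(K',K)$, and so sends $p_\mu$ to $p_{d\mu}$.
\end{proof}

\subsection{Crossing a wall}\label{ss:walls}

Let $B$ be an $n$-dimensional $k$-algebra graded by $(\R/\Z)\times\R$. We call the first component the \emph{degree} and the second the \emph{weight}. Fix a homogeneous basis $b_1=1,b_2,\dots,b_n$, with weights $\lambda_i$ and with degrees represented by real numbers $a_i$, where $a_1=0$. Put $|\lambda|=\sum\lambda_i$.

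For $\sigma\in\R$, let $B(\sigma)$ be the algebra $B$ with $b_i$ placed in degree $a_i+\sigma\lambda_i$. Set
\[
\theta_{ij}^l(\sigma)=a_i+a_j-a_l+\sigma(\lambda_i+\lambda_j-\lambda_l).
\]
We call $\sigma$ a \emph{wall} if some non-constant function $\theta_{ij}^l$ takes an integer value at $\sigma$. The walls form a discrete set.

\begin{definition}
Let $\br{B(\sigma+)}$ be the sum of $t^{\delta(w)}$ over all triples $(w,\mathcal F,\varphi)$ of the following kind: $w$ is a norm, $\mathcal F$ is a decreasing multiplicative $\R$-filtration of $A(w)$ by graded subspaces, and $\varphi\colon B(\sigma)\to\gr_{\mathcal F}A(w)$ is an isomorphism preserving degrees and weights. Define $\br{B(\sigma-)}$ in the same way with increasing filtrations.
\end{definition}

\begin{proposition}\label{prop:wall}
Let $\sigma'=\sigma\pm\varepsilon$ with $\varepsilon>0$. Suppose that the closed interval between $\sigma$ and $\sigma'$ contains no wall except possibly $\sigma$. Then
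\[
\br{B(\sigma')}=t^{\mp\varepsilon|\lambda|}\br{B(\sigma\pm)}.
\]
Consequently, if $\sigma<\tau$ and there is no wall strictly between them, then
\begin{equation}\label{eq:flow}
\br{B(\sigma+)}=t^{(\tau-\sigma)|\lambda|}\br{B(\tau-)}.
\end{equation}
\end{proposition}

\begin{proof}
Changing the signs of the weights interchanges the two cases, so let $\sigma'>\sigma$. Consider bases $e_1=1,e_2,\dots,e_n$ of $K$, and write $e_ie_j=\sum_lc_{ij}^le_l$. Declaring the basis orthogonal, with values $a_i+\sigma\lambda_i$, defines a norm exactly when $v(c_{ij}^l)\ge\theta_{ij}^l(\sigma)$ for all indices. The structure constants of its reduction are the residues of $\pi^{-\theta_{ij}^l(\sigma)}c_{ij}^l$, read as zero if the exponent is not an integer.

Every pair $(w',\varphi')$ counted by $\br{B(\sigma')}$ comes from such a basis, obtained by lifting the elements $\varphi'(b_i)$. The same holds for every triple $(w,\mathcal F,\varphi)$ counted by $\br{B(\sigma+)}$.

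We compare the conditions for a basis to define a pair and to define a triple. When $\lambda_l=\lambda_i+\lambda_j$, the function $\theta_{ij}^l$ is constant, and the conditions on $c_{ij}^l$ are identical. For the other indices, a pair requires $v(c_{ij}^l)>\theta_{ij}^l(\sigma')$, while a triple requires
\[
v(c_{ij}^l)\ge\theta_{ij}^l(\sigma)\ \text{ if }\lambda_l>\lambda_i+\lambda_j,\qquad
v(c_{ij}^l)>\theta_{ij}^l(\sigma)\ \text{ if }\lambda_l<\lambda_i+\lambda_j.
\]
These conditions are equivalent, because valuations are integers and $(\sigma,\sigma']$ contains no wall.

Now let $e_i'=e_i+\sum_lg_{il}e_l$ be a second basis with $e_1'=1$. It defines the same pair if and only if $v(g_{il})>\theta_{i1}^l(\sigma')$ for all $i,l$. It defines the same triple if and only if $v(g_{il})\ge\theta_{i1}^l(\sigma)$ for all $i,l$, with strict inequality when $\lambda_l\le\lambda_i$. These conditions are equivalent for the same reason.

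We obtain a bijection between pairs and triples, under which $\delta(w')=\delta(w)-\varepsilon|\lambda|$. Applying the first assertion at the midpoint of $[\sigma,\tau]$ gives \eqref{eq:flow}.
\end{proof}

The one-sided series can be computed by deforming equations.

\begin{lemma}\label{lem:ideals}
Let $B=k[x_1,\dots,x_r]/I_0$, where the $x_j$ are among the $b_i$ and have positive weights. Then
\[
\br{B(\sigma\pm)}=q^{-e}\sum_I\br{k[x_1,\dots,x_r]/I}.
\]
Here $I$ runs over the ideals of colength $n$ that are homogeneous for the degrees at $\sigma$ and whose initial forms generate $I_0$. Initial forms are taken in lowest weight for $+$ and in highest weight for $-$. The exponent $e$ counts the pairs $(x_j,b_i)$ of equal degree at $\sigma$ in which $b_i$ has larger weight than $x_j$ for $+$, and smaller weight for $-$.
\end{lemma}

\begin{proof}
Given $(w,\mathcal F,\varphi)$, the elements $\varphi(x_j)$ can be lifted to homogeneous elements of $A(w)$ in $q^e$ ways. Each choice gives a surjection $k[x_1,\dots,x_r]\to A(w)$ whose kernel is as described. Conversely, such a surjection recovers $\mathcal F$ as the image of the weight filtration, and it recovers $\varphi$.
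\end{proof}

\section{Orders in quintic algebras}\label{sec:five}

In \S\ref{ss:hilbert}, we give all generators weight one. This reduces the problem in degree five to a single unknown series. We compute that series in \S\ref{ss:plane} and assemble the result in \S\ref{ss:formula}. There is no restriction on $q$ in this section.

\subsection{Reduction by Hilbert functions}\label{ss:hilbert}

Let $1\le r<n$. Let $N_{n,r}$ be the sum of $t^{\delta(\Lambda)}$ over the orders of rank $n$ for which $\Lambda/\pi\Lambda$ is local, with residue field $k$ and embedding dimension $r$. Put
\[
\Gamma_{n,r}=\sum_\Lambda\#\{V\subseteq\Lambda/\pi\Lambda:\ 1\in V,\ \dim V=r+1,\ V\text{ generates }\Lambda/\pi\Lambda\}\,t^{\delta(\Lambda)},
\]
where $\Lambda$ runs over all orders of rank $n$ and $V$ over $k$-subspaces. In particular, $Z_K=\Gamma_{n,n-1}(K)$. With $\omega_{r,e}=\prod_{i=0}^{e-1}(q^r-q^i)$, define
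\[
E_r=1+p_1+\sum_{n\ge2}\sum_{e=1}^{n-1}q^{r(n-1-e)}\omega_{r,e}N_{n,e},\qquad
\mathcal H_r=\prod_{d\ge1}(\psi_dE_r)^{\nu_d(q^r)}.
\]

\begin{lemma}\label{lem:gamma}
For $1\le r<n$, the part of $\mathcal H_r$ of degree $n$ is
\begin{equation}\label{eq:gamma}
(\mathcal H_r)_n=q^r\sum_{e=1}^r\omega_{r,e}\Gamma_{n,e}.
\end{equation}
Hence $\Gamma_{n,r}-q^{r(n-1-r)}N_{n,r}$ is a universal expression in the $N_{n,e}$ with $e<r$ and the series of smaller degree.
\end{lemma}

\begin{proof}
We use the usual Euler product for Hilbert schemes of points; compare \cite{GLM}. Sum $\br{k[x_1,\dots,x_r]/I}$ over all ideals of finite colength. This counts orders together with a generating $r$-tuple of the reduction. Sorting the tuples by the subspace they span with $1$ gives the right-hand side.

A local algebra with residue field $k$, dimension $n$ and embedding dimension $e$ has $q^{r(n-1-e)}\omega_{r,e}$ generating $r$-tuples in its maximal ideal. So the ideals supported at the origin contribute $E_r$. Affine $r$-space has $\nu_d(q^r)$ closed points of degree $d$, and Lemma~\ref{lem:basic} gives the left-hand side.
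\end{proof}

Let $\ell_n(\sigma)=\br{k[x]/(x^n)}$, with $x$ in degree $\sigma$, and put $\ell_n=\ell_n(0)$. Let $m_j$ be the sum of $\br{k[x]/(f)}$ over the monic $f$ of degree $j$ with $f(0)\ne0$. The preceding proof gives
\begin{equation}\label{eq:m}
\ell_1=p_1,\qquad \ell_n=uq^{n-2}N_{n,1}\quad(n\ge2),\qquad \sum_{j\ge0}m_j=\mathcal H_1/E_1.
\end{equation}

For $H=(1,h_1,h_2,\dots)$, put $|H|=\sum_jjh_j$. Consider the algebras $B$ of degree zero that are generated in weight one and have dimension $h_j$ in weight $j$. Summing over their isomorphism classes, set
\[
S_H(\sigma)=\sum_B\frac{\br{B(\sigma)}}{\#\Aut B},
\]
where automorphisms preserve weights. Define $S_H(\sigma\pm)$ likewise. Dividing by $\#\Aut B$ forgets the isomorphism $\varphi$, which gives the following descriptions.
\begin{itemize}
\item $S_H(\sigma+)$ counts the norms whose reduction is local, with residue field $k$ and maximal ideal $\n$ generated in degree $\sigma$, and has $\dim\n^j/\n^{j+1}=h_j$. Indeed, the filtration must be the $\n$-adic one.
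\item $S_H(\sigma-)$ counts the norms together with a graded generating subspace $V\ni1$ of the reduction, such that $V/k$ has degree $\sigma$ and $\dim V^j/V^{j-1}=h_j$.
\end{itemize}
Summing over the $H$ of total dimension $n$ with $h_1=r$, we therefore have
\begin{equation}\label{eq:ends}
N_{n,r}=\sum_HS_H(0+),\qquad \Gamma_{n,r}=\sum_HS_H(1-).
\end{equation}

Suppose that $0<\sigma<1$. A reduction contributing to $S_H(\sigma-)$ is generated in degree $\sigma$. By Lemma~\ref{lem:basic}(a), it is local with residue field $k$. Its Hilbert function $H'$ satisfies
\begin{equation}\label{eq:classes}
\sum_{j\sigma\equiv c}h_j'=\sum_{j\sigma\equiv c}h_j\qquad\text{for every }c\in\R/\Z.
\end{equation}

\begin{lemma}\label{lem:standard}
\begin{enumerate}[(a)]
\item For $n\ge2$ and $0\le\sigma<1$, we have
\[
S_{(1^n)}(\sigma+)=q^{e}t^{(1-\sigma)\binom n2}\Gamma_{n,1},\qquad \ell_n(\sigma)=uq^{e'}S_{(1^n)}(\sigma+).
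\]
Here $e$ counts the pairs $(j,\tau)$ with $1\le j\le n-2$, $\sigma<\tau<1$ and $j\tau\in\Z$, while $e'$ counts the $j$ in the same range with $j\sigma\in\Z$.
\item If $H=(1,r,n-1-r)$, then
\[
S_H(0+)=t^{|H|}S_H(1-)+t^{|H|/2}\sum_{H'}S_{H'}(\tfrac12+),
\]
where $H'\ne H$ has total dimension $n$ and $h_1'+h_3'+\cdots=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $0<\tau<1$, the reduction is $k[x]/(x^n)$. The subspace $V$ is spanned by $1$ and an element $x+\sum_ja_jx^{j+1}$, where $1\le j\le n-2$ and $j\tau\in\Z$. Counting these choices and applying \eqref{eq:flow} gives the first formula. The graded algebra $k[x]/(x^n)$ has $uq^{e'}$ automorphisms, which gives the second.

(b) For $0<\tau<1$, comparison of dimensions forces $V=k\oplus A(w)_\tau$. If $\tau\ne\frac12$, then \eqref{eq:classes} forces $H'=H$. If $\tau=\frac12$, it allows $H$ and the stated $H'$. In each case this subspace does satisfy $V^2=A(w)$: at $\tau=\frac12$, a product of a positive even number of odd elements is a product of two odd elements. Now apply \eqref{eq:flow}.
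\end{proof}

Taking $\sigma=0$ in (a), and $H=(1,n-1)$ or $(1,2,1)$ in (b), we obtain
\begin{equation}\label{eq:easy}
N_{n,1}=q^{\binom{n-2}2}t^{\binom n2}\Gamma_{n,1},\qquad
N_{n,n-1}=t^{n-1}\Gamma_{n,n-1},\qquad
N_{4,2}=t^4(\Gamma_{4,2}+t\Gamma_{4,1}).
\end{equation}
Together with \eqref{eq:gamma}, these equations already determine $Z_K$ in degree at most four.

\subsection{Two families of plane algebras}\label{ss:plane}

For $a,b\ge1$ and $c\in k^\times$, put
\[
L_{a,b}=k[x,y]/(x^a,xy,y^b),\qquad G_{a,b}^c=k[x,y]/(xy,x^a+cy^b).
\]
Their dimensions are $a+b-1$ and $a+b$. We append $(\alpha,\beta)$ to indicate the degrees of $x$ and $y$. For $G_{a,b}^c$ this requires $a\alpha=b\beta$ in $\R/\Z$. Write
\[
\eta_j=\br{L_{j,2}},\qquad g_{a,b}(\alpha,\beta)=\sum_{c\in k^\times}\br{G_{a,b}^c(\alpha,\beta)},\qquad g_{a,b}=g_{a,b}(0,0).
\]

\subsubsection{\textbf{The algebras $L_{j,2}$}}

We first note a standard fact. Suppose that $B$ is generated in weight one and has $h_2=h_3=1$. Multiplication defines a non-zero symmetric bilinear form $\phi$ on $B_1$, and a non-zero linear form $\phi'$ through $B_1\times B_2\to B_3$. Associativity makes $\phi\otimes\phi'$ symmetric, so $\phi$ is a multiple of $\phi'\otimes\phi'$. With $W=\ker\phi'$, it follows that
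\begin{equation}\label{eq:tail}
B\cong k[x]/(x^a)\oplus W,\qquad xW=W^2=0.
\end{equation}
Thus $L_{4,2}$ is the only algebra occurring in $S_{(1,2,1,1)}$.

For $n=4,5$, give both generators of $L_{n-1,2}$ weight one. There are $qu^2$ automorphisms preserving weights, and we put $\Delta_n=\br{L_{n-1,2}(1-)}/qu^2$.

\begin{proposition}\label{prop:hooks}
We have $\eta_1=\ell_2$, $\eta_2=q(q+1)u^2N_{3,2}$, and
\begin{align}
\Delta_n&=p_1\Gamma_{n-1,1}+\frac1{qu^2}\sum_{j=1}^{n-1}(\eta_j+u\ell_{j+1})m_{n-1-j}\qquad(n=4,5),\label{eq:Delta}\\
\eta_3&=q^3u^2t^4(\Delta_4+t\Gamma_{4,1}),\label{eq:eta3}\\
\eta_4&=q^6u^2t^7\bigl(\Delta_5+(t+t^2)\Gamma_{5,1}\bigr)-g_{3,2},\label{eq:eta4}\\
N_{5,2}&=t^6\bigl(\Gamma_{5,2}+(q^2t-1)\Delta_5+qt^2(1+q+qt)\Gamma_{5,1}\bigr),\label{eq:N52}\\
N_{5,3}&=t^5\bigl(\Gamma_{5,3}+t\Delta_5+t^2\Gamma_{5,1}\bigr).\label{eq:N53}
\end{align}
\end{proposition}

\begin{proof}
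The values of $\eta_1$ and $\eta_2$ are clear, since $\Aut L_{2,2}=\operatorname{GL}_2(k)$.

For \eqref{eq:Delta}, apply Lemma~\ref{lem:ideals}. Exactly one of the $q^2$ translations of $(x,y)$ brings the relation for $xy$ to the form $xy=\kappa$ with $\kappa\in k$. Write $y^2=b'x+by+b''$ and multiply by $x$. As $1,x,x^2,y$ are independent, we get $\kappa=b'=b''=0$. Hence $qu^2\Delta_n$ is the sum of the series of the algebras
\[
k[x,y]/\bigl(xy,\ y^2-by,\ f(x)-cy\bigr),\qquad f\text{ monic},\quad \deg f=n-1,\quad f(0)=bc.
\]
If $b\ne0$, this algebra is $k\times k[x]/(f)$, and these terms contribute $up_1\cdot qu\Gamma_{n-1,1}$. If $b=0$, write $f=x^jf_1$ with $f_1(0)\ne0$. The algebra is then the product of $k[x]/(f_1)$ with $L_{j,2}$ if $c=0$, and with $k[x]/(x^{j+1})$ otherwise. This proves \eqref{eq:Delta}.

For \eqref{eq:eta3}, repeat the proof of Lemma~\ref{lem:standard}(b) for the single algebra $L_{3,2}$. The term at $\sigma=\frac12$ is present, since the subspace spanned by $1,x,x^3$ in $k[x]/(x^4)$ has associated graded algebra $L_{3,2}$. At $\sigma=0$, Lemma~\ref{lem:ideals} gives $\br{L_{3,2}(0+)}=q^{-2}\eta_3$.

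Now let $H=(1,2,1,1)$. A local algebra with this Hilbert function has $xy,y^2\in kx^3$ for suitable generators. Replacing $y$ by $y-cx^2$ makes $xy=0$, so the algebra is $L_{4,2}$ or some $G_{3,2}^c$. Lemma~\ref{lem:ideals} gives
\[
qu^2S_H(0+)=q^{-4}\cdot q\,(\eta_4+g_{3,2}).
\]
For $0<\sigma<1$, homogeneity leaves only $L_{4,2}$ among these algebras. It has $q^2$ admissible subspaces $V$ at $\sigma=\frac12$, spanned by $1$, $x+cx^3$ and $y+c'x^3$. It has one at every other $\sigma$. By \eqref{eq:classes} and $h_1'\le2$, the only further contribution to $S_H(\sigma-)$ comes from $k[x]/(x^5)$ at $\sigma=\frac13,\frac23$, with $V$ spanned by $1,x,x^4$.

By Lemma~\ref{lem:standard}(a), the values of $S_{(1^5)}(\sigma+)$ at $\sigma=\frac13,\frac12,\frac23$ are $\Gamma_{5,1}$ times $q^2t^{20/3}$, $qt^5$ and $t^{10/3}$. Since $|H|=7$, equation \eqref{eq:flow} yields
\[
S_H(\tfrac12+)=t^{7/2}(\Delta_5+t\Gamma_{5,1}),\qquad
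S_H(0+)=q^2t^7\bigl(\Delta_5+(t+t^2)\Gamma_{5,1}\bigr).
\]
This proves \eqref{eq:eta4}. Finally, Lemma~\ref{lem:standard}(b) and \eqref{eq:ends} give
\[
S_{(1,2,2)}(0+)=t^6(\Gamma_{5,2}-\Delta_5)+qt^8\Gamma_{5,1},\qquad
S_{(1,3,1)}(0+)=t^5\Gamma_{5,3}+t^{5/2}S_H(\tfrac12+).
\]
These imply \eqref{eq:N52} and \eqref{eq:N53}.
\end{proof}

\subsubsection{\textbf{The algebras $G_{a,b}^c$}}

Let $a,b\ge2$, and give $x$ and $y$ the weights $b/\gcd(a,b)$ and $a/\gcd(a,b)$. We write $\br{G\pm}$ for the one-sided series of $G=G_{a,b}^c(\alpha,\beta)$ at $\sigma=0$.

\begin{proposition}\label{prop:node}
We have $\br{G}=q^{e}\br{G+}$, where
\[
e=\#\{1\le i<a:i\alpha=0\}+\#\{1\le j<b:j\beta=0\}+e_0.
\]
Here $e_0=1$ if $\alpha=(b-1)\beta$ and $(a,b)\ne(2,2)$, and $e_0=0$ otherwise.

The series $\br{G-}$ is the sum of the series of the following algebras, where $f,f_1,f_2$ are monic polynomials with non-zero constant terms.
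\begin{enumerate}[(i)]
\item If $\alpha=\beta=0$: the algebras $k[x]/(f)$, for each pair $(\kappa,f)$ with $\deg f=a+b$ and $f(0)=c\kappa^b$.
\item If $\alpha=\beta=0$: the algebras $k[x]/(f_1)\times k[y]/(f_2)$, with $\deg f_1=a$, $\deg f_2=b$ and $f_1(0)=cf_2(0)$.
\item The algebras $G_{i,j}^{cf_2(0)/f_1(0)}(\alpha,\beta)\times k[x]/(f_1)\times k[y]/(f_2)$, with $i,j\ge1$, $\deg f_1=a-i$ and $\deg f_2=b-j$. Here $i=a$ unless $\alpha=0$, and $j=b$ unless $\beta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the basis $1,x,\dots,x^a,y,\dots,y^{b-1}$ in Lemma~\ref{lem:ideals}. The two equations form a regular sequence. Hence adding terms of lower weight preserves the ideal of initial forms. The same holds for terms of higher weight, after localizing at the origin.

For the sign $+$, only the equation $xy=0$ can change, since $x^a$ has the largest weight. An added term $x^i$ is removed by subtracting a multiple of $x^{i-1}$ from $y$, and an added term $y^j$ is removed similarly. Any new error has higher weight, so every quotient is isomorphic to $G$. In the exponent of Lemma~\ref{lem:ideals}, the choices of added terms cancel the pairs $(y,x^{i-1})$ with $i\le a$ and $(x,y^{j-1})$ with $j<b$. The remaining pairs are $(x,x^{i+1})$ with $i<a$, $(y,y^{j+1})$ with $j<b$, and $(x,y^{b-1})$, where we identify $y^b$ with a multiple of $x^a$. Their degree and weight conditions give $e$.

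For the sign $-$, assume by symmetry that the weight of $x$ is at most that of $y$. The first relation has the form $(x-c')y=P_0(x)$. Division of $P_0$ by $x-c'$ shows that exactly one choice of the lifts in Lemma~\ref{lem:ideals} makes $xy$ a constant. Hence $\br{G-}$ is the sum over the homogeneous ideals
\[
\bigl(xy-\kappa,\ P(x)+cQ(y)+c_0\bigr),
\]
where $P$ and $Q$ are monic of degrees $a$ and $b$ and have no constant term.

If $\kappa\ne0$, eliminating $y$ gives (i). If $\kappa=0\ne c_0$, the two axes separate and we obtain (ii). In both cases neither $x$ nor $y$ is nilpotent, so Lemma~\ref{lem:basic}(a) requires $\alpha=\beta=0$. If $\kappa=c_0=0$, write $P=x^if_1$ and $Q=y^jf_2$. This gives (iii), and the restrictions again follow from Lemma~\ref{lem:basic}(a).
\end{proof}

Summing over $c$, we find
\begin{equation}\label{eq:nodesum}
\sum_c\br{G-}=\mathbf 1_{\alpha=\beta=0}\,(um_{a+b}+m_am_b)+\sum_{i,j}g_{i,j}(\alpha,\beta)\,m_{a-i}m_{b-j},
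\end{equation}
with $i,j$ as in (iii). Here $g_{i,1}(\alpha,\beta)=u\ell_{i+1}(\alpha)$ and $g_{1,j}(\alpha,\beta)=u\ell_{j+1}(\beta)$.

\begin{corollary}
Put
\[
R=um_5+m_3m_2+um_1(\ell_2m_2+\ell_3m_1+\ell_4)+u\ell_3m_2+g_{2,2}m_1.
\]
Then
\begin{align}
(1-q^2t^4)\,g_{2,2}&=q^2t^4\bigl(um_4+m_2^2+u\ell_2m_1^2+2u\ell_3m_1\bigr),\label{eq:g22}\\
(1-q^{10}t^{15})\,g_{3,2}&=q^{10}t^{15}R+u(q^2t+q^6t^8)\ell_4m_1+uq^5t^6\ell_3m_2+\frac{uq^6t^8\ell_3m_1^2}{1-qt^2}.\label{eq:g32}
\end{align}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:standard}(a) gives
\[
\ell_3(\tfrac12)=q^{-1}t^{-3/2}\ell_3,\qquad \ell_4(\tfrac13)=q^{-2}t^{-2}\ell_4,\qquad \ell_4(\tfrac23)=q^{-3}t^{-4}\ell_4.
\]

For $(a,b)=(2,2)$ we have $|\lambda|=4$. Along the line $(\sigma,\sigma)$, the two one-sided series agree for $0<\sigma<1$. So \eqref{eq:flow} and \eqref{eq:nodesum} give \eqref{eq:g22}. Next put $g'=g_{2,2}(0,\frac12)=g_{2,2}(\frac12,0)$. Moving from the first of these points to the second gives $g'=qt^2\bigl(g'+u\ell_3(\frac12)m_1\bigr)$. Hence $g'=ut^{1/2}\ell_3m_1/(1-qt^2)$.

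For $(a,b)=(3,2)$ we have $|\lambda|=15$. At $(2\sigma,3\sigma)$, the exponent $e$ is the number of $j\in\{1,2,3,4\}$ with $j\sigma\in\Z$. For $0<\sigma<1$, terms with $(i,j)\ne(3,2)$ occur in \eqref{eq:nodesum} only at $\sigma=\frac13,\frac12,\frac23$. Therefore
\begin{align*}
g_{3,2}={}&q^5t^5u\ell_4(\tfrac23)m_1+q^6t^{15/2}\bigl(g'm_1+u\ell_3(\tfrac12)m_2\bigr)\\
&+q^8t^{10}u\ell_4(\tfrac13)m_1+q^{10}t^{15}(g_{3,2}+R),
\end{align*}
which is \eqref{eq:g32}.
\end{proof}

\subsection{The zeta function of an unramified quintic algebra}\label{ss:formula}

\begin{theorem}\label{thm:system}
Use \eqref{eq:gamma}, \eqref{eq:m} and \eqref{eq:Delta} to express $\Gamma_{n,r}$, $\ell_n$, $m_j$ and $\Delta_n$, with $\eta_1$ and $\eta_2$ as in Proposition~\ref{prop:hooks}. Then the following equations, solved in the order shown, determine the listed series as elements of $\Q(q,t)[p_1,\dots,p_5]$ that do not depend on $\o$. Each equation is linear in its unknown, with the stated coefficient.
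\[
\begin{array}{c|c|c}
\text{unknown}&\text{equation}&\text{coefficient}\\ \hline
N_{n,1}\ (2\le n\le5)&\eqref{eq:easy}&1-q^{\binom{n-1}2}t^{\binom n2}\\
N_{3,2},\ N_{4,2},\ N_{4,3}&\eqref{eq:easy}&1-t^2,\ \ 1-q^2t^4,\ \ 1-t^3\\
\eta_3,\ g_{2,2}&\eqref{eq:eta3},\ \eqref{eq:g22}&1-q^2t^4\\
g_{3,2},\ \eta_4&\eqref{eq:g32},\ \eqref{eq:eta4}&1-q^{10}t^{15},\ \ 1-q^5t^7\\
N_{5,2},\ N_{5,3},\ N_{5,4}&\eqref{eq:N52},\ \eqref{eq:N53},\ \eqref{eq:easy}&1-q^4t^6,\ \ 1-q^3t^5,\ \ 1-t^4
\end{array}
\]
For every partition $\mu$ of $5$, the series $Z_{K_\mu}(t)$ is $\#\Aut_F(K_\mu)$ times the coefficient of $p_\mu$ in $t^{-4}N_{5,4}$.
\end{theorem}

\begin{proof}
All the equations have been proved. The order and the coefficients follow from the last assertion of Lemma~\ref{lem:gamma} and from the term $\eta_{n-1}/qu^2$ in \eqref{eq:Delta}. The operators $\psi_d$ with $d>1$ are applied only to series of smaller degree. By induction, these are already given by formulas valid over every $\o_d$.
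\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
To evaluate a series of degree $n$ on $F^n$, set $p_d=0$ for $d>1$ and take $n!$ times the coefficient of $p_1^n$. Under this substitution, $\mathcal H_r$ and $\sum m_j$ become the ordinary powers $E_r^{q^r}$ and $E_1^{q-1}$. The quantities in the introduction are the following values:
\begin{gather*}
a=N_{2,1},\qquad b_r=N_{3,r},\qquad c_r=N_{4,r},\qquad d_r=N_{5,r},\qquad \gamma_n=\Gamma_{n,1},\\
h=\frac{\eta_3}{q^3u^2},\qquad g=\frac{g_{2,2}}{q^3u^3},\qquad J=\frac{g_{3,2}}{q^4u^2},\qquad \Delta=\Delta_5.
\end{gather*}
Expanding the powers through degree four turns \eqref{eq:easy}, \eqref{eq:eta3} and \eqref{eq:g22} into the formulas preceding the table. Expanding in degree five gives
\begin{align*}
\Gamma_{5,1}&=X_1+q^3d_1,&\Gamma_{5,2}&=X_2+q^2[3]d_1+q^4d_2,\\
\Gamma_{5,3}&=X_3+q[3]d_1+q^2[2]d_2+q^3d_3,&\Gamma_{5,4}&=X_4+d_1+d_2+d_3+d_4,\\
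\Delta&=Y_1+5q^2uh+q^2d_1+\eta_4/qu^2,&R&=qu^2(Y_2+5q^2u^2g+q^2ud_1).
\end{align*}
For example, by \eqref{eq:gamma} the first entry in the column $X_2$ is
\[
\frac{(q^2-2)(q^2-3)(q^2-4)-(q-2)(q-3)(q-4)}{q^2-q}.
\]
Substituting these expressions into \eqref{eq:easy}, \eqref{eq:g32}, \eqref{eq:eta4}, \eqref{eq:N52} and \eqref{eq:N53} gives the formulas for $\gamma_5$, $J$, $\Delta$, $d_2$ and $d_3$. Finally, $d_4=t^4\Gamma_{5,4}$.
\end{proof}

\begin{remark}
The series $d_1+d_2+d_3+d_4$ counts the irreducible unital subalgebras of $\o^5$. Expanding our formula, its coefficient of $t^9$ is
\[
36q^5+126q^4-33q^3+12q^2+q+1.
\]
This agrees with the value obtained by a different method in \cite[Section 6]{BPS}.
\end{remark}

\section{Uniformity in degree six}\label{sec:six}

In this section $q$ is odd. We treat subschemes of conics in \S\ref{ss:conics} and monomial algebras in \S\ref{ss:monomial}. We prove Theorem~\ref{thm:six} in \S\ref{ss:end}.

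Let $\mathcal A$ be the $\Q$-algebra generated by $q^{\pm1}$, the $p_j$, all real powers of $t$, and the inverses of $q^j-1$ and $1-q^it^j$ for integers $i$ and $j\ge1$. A series defined for all $\o$ with $q$ odd is \emph{uniform} if it is always the specialization of one element of $\mathcal A$. Uniform series form a ring stable under the $\psi_d$. By Lemmas~\ref{lem:gamma} and~\ref{lem:standard}(a), all $\ell_n(\sigma)$ and $m_j$ are uniform. By Lemma~\ref{lem:basic}, so is $\br{k[x]/(f)}$ for $f$ of any fixed factorization type.

\begin{lemma}\label{lem:period}
Suppose that $B$ has integer weights with $|\lambda|>0$. Suppose also that at every wall $\br{B(\sigma-)}-q^{e_\sigma}\br{B(\sigma+)}$ is uniform for some integer $e_\sigma$ independent of $\o$. Then $\br{B(\sigma\pm)}$ is uniform for every $\sigma$. The same holds for a sum over algebras with the same degrees and weights.
\end{lemma}

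\begin{proof}
We have $B(\sigma+1)=B(\sigma)$. Applying \eqref{eq:flow} through one period shows that $(1-q^et^{|\lambda|})\br{B(\sigma\pm)}$ is uniform, where $e$ is the sum of the exponents over that period.
\end{proof}

\subsection{Subschemes of conics}\label{ss:conics}

Let $\chi$ be the quadratic character of $k^\times$.

\begin{proposition}\label{prop:nodeuniform}
All the series $g_{a,b}(\alpha,\beta)$ are uniform. For either prescribed value of $\chi(c)$, the series $\br{G_{a,2}^c(\alpha,\beta)}$ is uniform.
\end{proposition}

\begin{proof}
The algebras with $a=1$ or $b=1$ are monogenic. The first assertion now follows by induction on $a+b$ from Proposition~\ref{prop:node}, equation \eqref{eq:nodesum} and Lemma~\ref{lem:period}.

Let $n_d^\pm$ count the monic irreducible $f\ne x$ of degree $d$ with $\chi(f(0))=\pm1$. The sum $n_d^++n_d^-$ is a polynomial in $q$. The composite of $\chi$ with the norm has sum zero over $k_j^\times$, so
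\[
\sum_{d\mid j}d\,\bigl(n_d^++(-1)^{j/d}n_d^-\bigr)=0.
\]
By induction, each $n_d^\pm$ is a polynomial in $q$. Hence so is the number of monic polynomials with a given factorization type and a given value of $\chi(f(0))$.

Now apply Proposition~\ref{prop:node} with $b=2$. In (i), each $f$ with $\chi(f(0))=\chi(c)$ occurs twice. In (ii), the number of quadratics $f_2$ of each factorization type is a polynomial in $q$ that depends only on $\chi(cf_1(0))$. In (iii), apart from $G$ itself, the first factor is either monogenic or $G_{i,2}^{c/f_1(0)}$ with $i<a$. Induction on $a$ and Lemma~\ref{lem:period} finish the proof.
\end{proof}

\begin{proposition}\label{prop:conic}
Let $Q$ be a non-degenerate binary quadratic form, prescribed to be split or anisotropic. Give $x$ and $y$ degree $\sigma$. The sum of $\br{k[x,y]/I}$ over the ideals $I=(Q,C)$, with $C$ a cubic form prime to $Q$, is uniform.
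\end{proposition}

\begin{proof}
For $Q=xy$, the sum is $g_{3,3}(\sigma,\sigma)$. Let $Q$ be anisotropic, and give $x$ and $y$ weight one.

For the sign $+$ in Lemma~\ref{lem:ideals}, we can only add a cubic term to $Q$. A quadratic change of variables removes it, since the partial derivatives of $Q$ span the linear forms. So this one-sided series is a power of $q$ times our sum.

For the sign $-$, a unique translation brings the first equation to the form $Q=\kappa$. Suppose that $\kappa\ne0$. Then $\sigma\in\Z$ by Lemma~\ref{lem:basic}(a). The second equation cuts out each effective divisor of degree six on the smooth affine conic $Q=\kappa$ exactly once. This conic is a projective line minus a closed point of degree two. Its numbers of closed points are polynomials in $q$, and the local factors are of the form $k_d[z]/(z^j)$. So this contribution is uniform.

Suppose that $\kappa=0$, and identify $k[x,y]/(Q)$ with $O=k+zk_2[z]$. The second equation is $cz^jf(z)\in O$, up to $k^\times$. Here $f\in k_2[z]$ is monic of degree $3-j$, $f(0)\ne0$, and $c\in k_2^\times$. The terms with $j=3$ give our sum. The other terms vanish unless $\sigma\in\Z$.

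For $j=0$, each $f$ occurs once and gives $k_2[z]/(f)$. For $j=1,2$, the algebra is $O/(c'z^j)\times k_2[z]/(f)$, where $c'=cf(0)$ runs over $k_2^\times/k^\times$. For $j=1$, the first factor is $k[z]/(z^2)$. For $j=2$, its multiplication is given by a form $\operatorname{Tr}_{k_2/k}(c''z_1z_2)$, with $c''$ running over $k_2^\times/k^\times$. Both discriminants occur $(q+1)/2$ times, and these factors are the two forms of $G_{2,2}^c$. Proposition~\ref{prop:nodeuniform} and Lemma~\ref{lem:period} now apply.
\end{proof}

\subsection{Monomial algebras}\label{ss:monomial}

Let $M$ be one of the following algebras:
\begin{align*}
&L_{a,b},&&a,b\ge2;\\
&T_{a,b}=k[x,y]/(x^a,x^by,y^2),&&(a,b)=(2,2),(3,2),(3,3),(4,2);\\
&P_a=k[x]/(x^a)\oplus W,\quad \dim W=2,\quad xW=W^2=0,&&a=2,3,4.
\end{align*}
Give $x$ bidegree $(1,0)$, and give $y$, or $W$, bidegree $(0,1)$. A point $\xi=(\alpha,\beta)\in(\R/\Z)^2$ then defines a graded algebra $M(\xi)$. Having two parameters allows us to avoid the points at which walls of different slopes meet.

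Put $\xi^\perp=\{\rho\in\Z^2:\rho\cdot\xi=0\}$, and call $\xi$ \emph{generic} if $\xi^\perp=0$. Suppose instead that $\xi^\perp=\Z\rho$ with $\rho\ne0$. A \emph{$\rho$-deformation} of $M$ is obtained by adding, to each minimal monomial relation of bidegree $\mu$, a combination of basis monomials of bidegrees $\mu+\rho,\mu+2\rho,\dots$. We require the dimension to stay the same. Let $D(M,\xi,\rho)$ be the sum of $\br{M'}$ over these deformations $M'$.

Give the generators positive weights $\lambda$ with $\pm\rho\cdot\lambda>0$. The $\rho$-deformations are exactly the quotients in Lemma~\ref{lem:ideals} for the sign $\pm$. Indeed, if $\rho$ has a negative entry, then repeated rewriting by the deformed relations terminates. If it has none, no term can be added. So the corresponding one-sided series of $M$ at $\xi$ is a power of $q$ times $D(M,\xi,\rho)$.

\begin{definition}
The pair $(\xi,\rho)$ is \emph{good} for $M$ if $D(M,\xi,\rho)-q^j\br{M(\xi)}$ is uniform for some $j$ independent of $\o$.
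\end{definition}

\begin{lemma}\label{lem:good}
Suppose that, for some $\lambda\in\Z_{>0}^2$, every pair $(\xi,\rho)$ with $\rho\cdot\lambda\ne0$ is good for $M$. Then every $D(M,\xi,\rho)$ is uniform, including those with $\rho\cdot\lambda=0$. In particular, $\br{M(\xi)}$ is uniform whenever $(\xi,\rho)$ is good.
\end{lemma}

\begin{proof}
Let $\xi_0$ be generic. At a point $\xi=\xi_0+\sigma\lambda$, the group $\xi^\perp$ contains no non-zero vector orthogonal to $\lambda$. So it is zero, or it is generated by a vector $\rho$ with $\rho\cdot\lambda\ne0$. Both $(\xi,\rho)$ and $(\xi,-\rho)$ are good, and Lemma~\ref{lem:period} shows that $\br{M(\xi_0)}$ is uniform.

Given any pair $(\xi,\rho)$, choose positive weights $\lambda'$ with $\rho\cdot\lambda'\ne0$. The point $\xi\pm\varepsilon\lambda'$ is generic for all but countably many $\varepsilon$. Proposition~\ref{prop:wall} then shows that $D(M,\xi,\rho)$ is uniform.
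\end{proof}

\begin{proposition}\label{prop:monomial}
Every pair is good for $L_{a,b}$. The hypothesis of Lemma~\ref{lem:good} holds with $\lambda=(1,1)$ for $T_{2,2}$, $T_{3,2}$ and $T_{3,3}$, with $\lambda=(2,3)$ for $T_{4,2}$, and with $\lambda=(2,a-1)$ for $P_a$. Moreover, $S_{(1,2,2,1)}(\sigma)$ is uniform for irrational $\sigma$.
\end{proposition}

\begin{proof}
We use induction on the dimension. In each dimension we take the algebras in the order of the statement, and we apply Lemma~\ref{lem:good} to those already treated.

\smallskip
\emph{Step 1: the entries of $\rho$ do not have opposite signs.}
If both entries are non-negative, no term can be added. Suppose that both are non-positive and $\rho\ne(-1,0),(0,-1)$. Then $\alpha,\beta\ne0$, so we may assume that the generators are nilpotent. A non-trivially deformed relation would be a basis monomial times a unit, which is impossible. Hence $D(M,\xi,\rho)=\br{M(\xi)}$ in these cases.

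Let $\rho=(-1,0)$, and let $M$ be $L_{a,b}$ or $T_{a,b}$. The deformed ideals are $\bigoplus_jy^jf_j(x)k[x]$, where the $f_j$ are monic of prescribed degrees and $f_{j+1}\mid f_j$. For the $q$ choices $f_0=(x-c)^a$, the quotient is $M$. Otherwise it is a product over closed points of the $x$-line. Each factor is a monogenic algebra, an algebra $L$ or an algebra $T$ over some $k_d$, of smaller dimension than $M$. The number of tuples $(f_j)$ with each pattern of multiplicities is a polynomial in $q$. So the pair is good by induction and Lemma~\ref{lem:basic}. The case $\rho=(0,-1)$ is the same, with $x$ and $y$ interchanged. These two directions for $P_a$ are treated in Step~5.

\smallskip
\emph{Step 2: the algebras $L_{a,b}$.}
By symmetry, let $\rho=(-i,j)$ with $i,j>0$. The deformed relations have the form
\[
y^b=0,\qquad xy=cy^{j+1},\qquad x^a=c'y^l,
\]
where $c$ can occur only if $i=1$. Replacing $x$ by $x-cy^j$ reduces us to $c=0$. Then $c'y^{l+1}=0$, so $c'=0$ unless $l=b-1$. Hence $D(M,\xi,\rho)$ is a power of $q$ times either $\br{M(\xi)}$ or $\br{M(\xi)}+g_{a,b-1}(\xi)$. The pair is good by Proposition~\ref{prop:nodeuniform}.

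\smallskip
\emph{Step 3: the algebras $T_{a,b}$.}
The table lists the non-trivial deformations for which $\rho$ has entries of opposite signs and $\rho\cdot\lambda\ne0$, except those with $\rho$ proportional to $(1,-1)$. Here $c\in k^\times$, and the other relations are unchanged.
\[
\begin{array}{c|c|c}
M&\text{deformed relation}&\text{algebra obtained}\\ \hline
T_{a,b}&x^a=cy&k[x]/(x^{a+b})\\
T_{2,2},\ T_{3,2},\ T_{3,3}&y^2=cx&k[y]/(y^{a+b})\\
T_{3,2},\ T_{4,2}&x^a=cxy&L_{a+1,2}\\
T_{3,3}&x^3=cxy&G_{4,2}^{c^2}\\
T_{3,3}&y^2=cx^2y&T_{3,3}
\end{array}
\]
In the third and fourth rows, replace $y$ by $y-x^{a-1}/c$. In the last row, replace $y$ by $y-cx^2/2$. For $T_{4,2}$, the relation $y^2=cx$ would force $x^3=0$, so it does not occur. Every algebra in the table is $M$ itself or is already known to have a uniform series. This finishes $T_{2,2}$, $T_{3,2}$ and $T_{3,3}$.

For $T_{4,2}$, the only remaining directions that allow a deformation are $(2,-2)$ and $(1,-1)$. Let $\rho=(2,-2)$. The non-trivial deformations are $k[x,y]/(y^3,x^2-c^{-1}y^2)$. With $\xi'=(\beta,\alpha)$, their series add up to
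\[
D(T_{3,3},\xi',\rho)-D(T_{3,3},\xi',-\rho),
\]
because $T_{3,3}$ has no non-trivial $(-2,2)$-deformation. This difference is uniform by Lemma~\ref{lem:good}.

\smallskip
\emph{Step 4: the algebra $T_{4,2}$ with $\rho=(1,-1)$.}
Here $\xi=(\sigma,\sigma)$ with $\sigma$ irrational. An algebra $B$ occurring in $S_{(1,2,2,1)}$ is defined by a quadratic form $Q$, a cubic form $C$ not divisible by $Q$, and all quartic forms. There are five classes.
\begin{enumerate}
\item $Q$ is anisotropic. Then $C$ is prime to $Q$.
\item $Q=xy$, and $C$ is prime to $Q$.
\item $Q=xy$, and $C$ is not prime to $Q$. Then $B\cong L_{4,3}$.
\item $Q=y^2$, and $C$ is prime to $Q$.
\item $Q=y^2$, and $C$ is not prime to $Q$. Then $B\cong T_{4,2}$.
\end{enumerate}
Let $S^{(1)},\dots,S^{(5)}$ be the corresponding parts of $S_{(1,2,2,1)}(\sigma)$. The first two are the sums in Proposition~\ref{prop:conic}, divided by the orders $2(q^2-1)$ and $2u^2$ of the similitude groups of $Q$. The third is $\br{L_{4,3}(\xi)}/u^2$. An algebra in class (4) has $qu^2$ bases of $B_1$ in which its ideal has the form $(y^2,x^3-cx^2y)$. Hence $S^{(4)}=D(T_{3,3},\xi,-\rho)/qu^2$. Thus $S^{(1)},\dots,S^{(4)}$ are uniform, and $S^{(5)}=\br{T_{4,2}(\xi)}/qu^2$.

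Now count the bases $(x,y)$ of $B_1$ for which $x$ does not divide $Q$. Their number is $qu^2$ times $q+1$, $q-1$, $q-1$, $q$, $q$ in the five classes. Such a basis presents $B$ as a $\rho$-deformation of $T_{4,2}$ if $x^3\ne0$, and as a $\rho$-deformation of $T_{3,3}$ if $x^3=0$. All these deformations arise in this way. Therefore
\begin{multline*}
D(T_{4,2},\xi,\rho)+D(T_{3,3},\xi,\rho)\\
=qu^2\bigl((q+1)S^{(1)}+uS^{(2)}+uS^{(3)}+qS^{(4)}\bigr)+q\br{T_{4,2}(\xi)}.
\end{multline*}
So $(\xi,\rho)$ is good, which finishes $T_{4,2}$. By Lemma~\ref{lem:good}, $S^{(5)}$ is uniform. Hence so is $S_{(1,2,2,1)}(\sigma)$.

\smallskip
\emph{Step 5: the algebras $P_a$.}
If $\rho=(-i,j)$ with $i,j>0$, the only possible change is $x^a=y$ for some $y\in W$. For $y\ne0$, this gives $L_{a+1,2}$.

Let $\rho=(i,-j)$ with $i,j>0$. Then $xW$ and $W^2$ become multiples of powers of $x$. Subtracting multiples of $x^i$ from a basis of $W$ makes $xW=0$. After this change $xW^2=0$, so $W^2\subseteq kx^{a-1}$. A non-zero product would force $\rho\cdot\lambda=0$. So for $\rho\cdot\lambda\ne0$, all the deformations are isomorphic to $P_a$, and their number is $1$ or $q^2$.

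If $\rho=(-1,0)$, a deformation consists of a monic $f$ of degree $a$ and an endomorphism $X$ of $W$ with $f(X)=0$. The algebra is $k[x]/(f)\oplus W$, with $W^2=0$. It is $P_a$ for $q$ choices. Otherwise its local factors, over their residue fields, are monogenic algebras, algebras $L_{i,2}$ or $T_{i,2}$ with $i\le a$, algebras $P_i$ with $i<a$, or $L_{2,2}(\beta,\beta)$. The number of pairs $(f,X)$ of each type is a polynomial in $q$, by the sizes of the conjugacy classes of $2\times2$ matrices.

If $\rho=(0,-1)$, a deformation consists of an algebra structure $A_0$ on $k\oplus W$ and a homomorphism $\epsilon\colon A_0\to k$, which gives the action on $x$. For $q^2$ choices, $\ker\epsilon$ has square zero and the algebra is $P_a$. Otherwise the algebra is $L_{a,j}$, with $j\le3$, times monogenic factors of degree zero. Each type occurs $q^2\#\operatorname{GL}_2(k)/\#\Aut(A_0,\epsilon)$ times, and this is a polynomial in $q$. So all the required pairs are good.
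\end{proof}

\subsection{Proof of the uniformity theorem}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
For $n\le5$, the assertion follows from Theorem~\ref{thm:system}. Let $n=6$. By Macaulay's bound, a Hilbert function that takes the value $1$ at a positive index never exceeds $1$ afterwards. So the possible Hilbert functions are $H_r=(1,r,5-r)$, for $2\le r\le5$, together with
\[
(1^6),\qquad(1,2,1,1,1),\qquad(1,3,1,1),\qquad(1,2,2,1).
\]

For these last four functions, $S_H(\sigma)$ is uniform at every irrational $\sigma$. For the first, this follows from the uniformity of $\ell_6(\sigma)$. By \eqref{eq:tail}, the second and third series are
\[
\frac{\br{L_{5,2}(\sigma,\sigma)}}{qu^2}\qquad\text{and}\qquad\frac{\br{P_4(\sigma,\sigma)}}{q^2u\,\#\operatorname{GL}_2(k)}.
\]
These two and the fourth are uniform by Proposition~\ref{prop:monomial} and Lemma~\ref{lem:good}. By Proposition~\ref{prop:wall}, all the one-sided series $S_H(\sigma\pm)$ of these four functions are uniform.

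Apply Lemma~\ref{lem:standard}(b) to $H_r$. Every $H'$ that occurs is one of these four functions. By \eqref{eq:ends}, the series $N_{6,r}-t^{|H_r|}\Gamma_{6,r}$ is therefore uniform. We know that $N_{6,1}$ is uniform. By Lemma~\ref{lem:gamma} and induction on $r$, the series $\Gamma_{6,r}-q^{r(5-r)}N_{6,r}$ is uniform as well. Hence
\[
\bigl(1-q^{r(5-r)}t^{10-r}\bigr)N_{6,r}
\]
is uniform, and so is $N_{6,r}$.

In particular, $\Gamma_{6,5}=t^{-5}N_{6,5}$ is uniform. Its specializations involve only integer powers of $t$. So we may discard the terms with non-integer exponents from its expression in $\mathcal A$. The coefficients of the $p_\mu$ then give the rational functions $W_\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The formulas above show that the coefficient of $t^e$ in $W_\mu(q,t)$ is a rational function of $q$ with no pole at any prime power. It takes integer values at infinitely many integers, so it is a polynomial. The assertion about number fields follows by completing at $p$.
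\end{proof}

\end{document}
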